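# Reconstructing random pedigrees of any depth, down to the critical fertility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Mossel, Ramnarayan and Turner showed that most of a random pedigree with $N$ founders can be recovered from $O(\log N)$ genetic blocks per living individual. They assume that the mean number $\alpha$ of children per couple is a large constant, that the depth is a small multiple of $\log N$, and that the alphabet is infinite. We prove error-free reconstruction from logarithmically many blocks for every $\alpha>2$, every depth, and every sufficiently large constant alphabet. We also allow linked blocks, and mutations at any rate $\mu$ with $\alpha(1-\mu)>2$. Below this threshold, the number of blocks needed is exponential in the depth.

## 1. Model and results

### 1.1 The model

Generation $T$ consists of $N$ founders. For $t=T,\dots,1$, the individuals of generation $t$ are paired uniformly at random, and a leftover individual is discarded. Each couple has an independent Poisson$(\alpha)$ number of children, and these form generation $t-1$. Generation $0$ is *extant*. Labels within each generation are uniformly random.

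The *pedigree* $G$ is a multigraph with levels $V_0,\dots,V_T$. The nodes of $V_0$ are the extant individuals. For $t\ge1$, the nodes of $V_t$ are the couples of generation $t$. **Each non-founder individual is an edge**, joining the node that contains it to its parent couple. Write $n_t=|V_t|$, and let $G_{\le t}$ be the subgraph on levels $0,\dots,t$.

In each of $B$ blocks, every individual has a *fresh symbol*, uniform on an alphabet of size $Q$. If $Q=\infty$, all fresh symbols are distinct. Founders carry their fresh symbols.

Every other individual has, in each block, a *selector* pointing to one of its two parents. With probability $\mu$ it mutates and carries its fresh symbol. Otherwise it *copies* the symbol of the selected parent. Along the blocks, an individual's selectors form a stationary Markov chain that switches parent with probability $\chi\in(0,1/2]$. Everything else is independent. The data are the sequences of the extant individuals.

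The model of [1] is the case $Q=\infty$, $\mu=0$, $\chi=1/2$. Put
$$\theta=\frac{1-\mu}{2},\qquad \lambda=\alpha\theta,\qquad n=N(\alpha/2)^T .$$
For $\alpha>2$, the extant population has size $(1+o(1))n$ with high probability.

### 1.2 Previous work

The best previous theorem I know of is that of Kim, Mossel, Ramnarayan and Turner [1, Theorem 6.1]. Suppose that $\alpha$ is sufficiently large, $T=c\log N$ with $c$ small in terms of $\alpha$, and $B=C\log N$. Then their algorithm Rec-Gen outputs, with high probability, an induced subgraph of $G$ containing a fraction $1-1/d(\alpha)$ of each level. Here $d(\alpha)\to\infty$, and $d(\alpha)=O(\alpha)$.

Their Question 1 asks what can be proved for $\alpha$ close to $2$, for finite alphabets, and for dependent blocks. Their Question 2 asks, among other things, about mutations and heavier inbreeding. Mossel and Vulakh [2] reduced the running time to essentially quadratic and studied a belief-propagation heuristic by simulation. They did not enlarge the proved range of parameters.

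### 1.3 New results

A couple is *branching* if at least two of its children are extant or have extant descendants. Let $\omega>0$ solve $\omega=1-e^{-\alpha\omega}$, and put
$$\beta(\alpha)=1-(1+\alpha\omega)e^{-\alpha\omega}.$$

**Theorem 1.** Fix $\alpha,\mu$ with $\alpha(1-\mu)>2$, a number $\varepsilon>0$ and an integer $K\ge1$. There are constants $q,C$ and an algorithm with the following property. Let $T\ge 1$ be arbitrary, let $q\le Q\le\infty$, and let $B\ge C\chi^{-1}\log n$. With probability $1-o(1)$ as $N\to\infty$, uniformly in $T,Q,\chi,B$, the algorithm runs in time $O(n^2B)$ and the following hold.

1. Its output is isomorphic, by a level-preserving map fixing $V_0$, to the subgraph of $G$ induced by a set $U\supseteq V_0$.
2. For every $1\le t\le T$, the set $U$ contains all but at most $\varepsilon n_t$ branching couples of $V_t$, and $|U\cap V_t|\ge(\beta(\alpha)-\varepsilon)n_t$.
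3. For any two nodes of $U$ at most $K$ levels apart, it correctly reports whether one descends from the other in $G$, including through nodes outside $U$.

For $T=O(\log N)$ and independent blocks, the sequence length is $O(\log N)$, as in [1].

| | Theorem 6.1 of [1] | Theorem 1 |
|---|---|---|
| Fertility | sufficiently large | every $\alpha>2$ |
| Depth | $c\log N$, $c$ small | arbitrary |
| Alphabet | infinite | any size above a constant |
| Mutation rate | $0$ | every $\mu<1-2/\alpha$ |
| Blocks | independent | may be linked |
| Bound on fraction lost, $\alpha$ large | $1/d(\alpha)=\Omega(1/\alpha)$ | $(1+o(1))\alpha e^{-\alpha}+\varepsilon$ |

We have $\beta>0.47$ for all $\alpha>2$, and $\beta>0.9$ for $\alpha\ge4$. So the 90% guarantee of [1] already holds at $\alpha=4$.

Some restriction on the couples recovered is unavoidable. Suppose a couple and its two parent couples each have only one child with extant descendants. With independent blocks, the data cannot reveal how the four members of the parent couples are paired.

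For the converse we consider a simpler task. An estimator is given the data and $G_{\le\tau}$, where $\tau<T$. It *finds siblings at level $\tau$* if it lists more than $a n_\tau$ disjoint pairs of nodes of $V_\tau$, and every listed pair has a common parent. Here $a>0$ is fixed. Under the hypotheses of Theorem 1, this is possible at every level for some $a>0$ (see Section 7).

**Theorem 2.**

1. For all parameter values, any estimator finds siblings at level $\tau$ with probability at most $2B\lambda^\tau/a+\mathbb E\min(1,4/n_{\tau+1})$.
2. If $\alpha>2$, $Q<\infty$ and $B\le(1-c)\log_Q n$ for a fixed $c>0$, any estimator finds siblings at level $0$ with probability $o(1)$.

Thus if $\alpha(1-\mu)<2$ and the population stays large, $\Omega(\lambda^{-\tau})$ blocks are necessary at level $\tau$. For fixed finite $Q$ and fixed $\chi$, the order $\log n$ in Theorem 1 is optimal.

I do not settle the critical case $\alpha(1-\mu)=2$, small alphabets, or the necessity of $\log n$ blocks when $Q=\infty$. The constants $q$ and $C$ are very large.

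### 1.4 Method and tools

We estimate symbols only at a sparse set of exceptionally fertile couples, called *anchors*, located every $L$ generations. Each layer of anchors reveals the next, and the other couples are located relative to the anchors. At arbitrary depth, the descendants of a couple are far from forming a tree. Proposition 5 controls the false symbols that this could create.

Layer-by-layer reconstruction and the use of triples come from [1]. The symbol estimator adapts Mossel's diluted-tree estimator [3], which Mossel, Roch and Sly [4] used for phylogenies. The anchor condition is an energy condition in the style of Lyons [5]. Theorem 2(1) makes quantitative an observation in [1], in the spirit of the lower bound in [4].

Besides textbook facts, we use two inequalities.

**Reimer's inequality [6].** In a finite product probability space, events $E_1,\dots,E_k$ *occur disjointly* if there are disjoint sets of coordinates whose values force the respective events. This has probability at most $\prod_i\mathbb P(E_i)$.

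**León–Perron inequality [7, Theorem 1].** Consider a finite, ergodic, reversible, stationary Markov chain with second largest eigenvalue $\lambda_2\ge0$. The average of a $[0,1]$-valued function over $B$ steps differs from its mean by more than $\delta$ with probability at most $2\exp\big(-2\frac{1-\lambda_2}{1+\lambda_2}B\delta^2\big)$.

## 2. The random graph

Until Section 7, assume the hypotheses of Theorem 1, so that $\lambda>1$. Take $N$ large. "Whp" means with probability $1-o(1)$, uniformly as in that theorem.

Let $m_t$ be the number of individuals at level $t$, so $m_0=n_0$ and $m_t=2n_t$ for $t\ge1$. Put $g=(\alpha+2)/4>1$. Whp, for all $t\ge1$,
$$|m_{t-1}-\alpha n_t|\le n_t^{2/3},\qquad\text{and hence}\qquad gn_t\le n_{t-1}\le m_{t-1}\le2\alpha n_t. \tag{1}$$
Indeed, each step fails with probability $O(n_t^{-1/3})$ by Chebyshev's inequality, and the sizes grow geometrically until the first failure.

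We condition on sizes satisfying (1). Then $n_0=(1+o(1))n$, and
$$\sum_t n_t^{-c}=o(1)\qquad\text{for every fixed }c>0. \tag{2}$$
This permits union bounds over any number of levels. Independent Poisson variables conditioned on their sum are multinomial. So each individual at level $t<T$ now chooses its parent couple independently and uniformly from $V_{t+1}$.

The *rank* of a connected multigraph is the dimension of its cycle space, namely edges minus vertices plus one. A double edge counts as a cycle.

**Lemma 1.** There is $c_0=c_0(\alpha)>0$ such that, with $\ell_t=c_0\log n_t$, the following hold whp for all $t$.

(a) Every connected subgraph that meets $V_t$ and has at most $\ell_t$ edges has rank at most one.

(b) For any fixed $k$, at most $\sqrt{n_t}$ nodes of $V_t$ lie in a connected subgraph of positive rank with at most $k$ edges.

*Proof.* We count connected subgraphs with $e$ edges and rank $r\in\{1,2\}$ containing a given node of $V_t$. A rooted spanning tree has at most $4^e$ shapes. Sum over its labels, weighting each edge by its probability. A downward edge contributes at most $m_{\tau-1}/n_\tau\le2\alpha$, and an upward edge contributes at most $2$.

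Each of the $r$ remaining edges has at most $2(e+1)^2$ choices, each of probability at most $(2\alpha)^e/n_t$. So the expected count is at most $C_1^en_t^{-r}$, for some $C_1=C_1(\alpha)\ge2$.

A connected graph of rank at least $r$ has a connected spanning subgraph of rank exactly $r$. With $c_0=1/(2\log C_1)$, part (a) therefore fails at level $t$ with probability $O(n_t^{-1/2})$. The expected number of nodes in (b) is $O(1)$, so Markov's inequality gives the same bound. Apply (2). ∎

An *ancestral line* of an individual is obtained by repeatedly choosing one of two parents. Three distinct upward paths between the same two nodes have a union of rank at least two. Hence (a) implies:
$$\begin{gathered}\text{if } x \text{ is at level } t \text{ and } j\le \ell_t/3,\text{ then at most two of the } 2^j\\ \text{ancestral lines of } x \text{ of length } j \text{ end at any one individual.}\end{gathered} \tag{3}$$
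Put $k_t=\lfloor\ell_t/10\rfloor$.

Let $\mathcal T(j,\nu)$ be a Poisson$(\alpha)$ Galton–Watson tree cut at depth $j$, with each vertex at depth $j$ marked independently with probability $\nu$.

**Lemma 2.** Fix $j\ge1$, $\xi>0$ and a property $\mathcal E$ of marked rooted trees. For each $t\le T-j$, mark a subset of $V_t$ determined by $G_{\le t}$, of density $\nu_t$. Whp, for all such $t$, the fraction of nodes of $V_{t+j}$ whose descendant graph down to level $t$ is a tree with property $\mathcal E$ is within $\xi$ of $\mathbb P(\mathcal T(j,\nu_t)\in\mathcal E)$.

*Proof.* Condition on $G_{\le t}$. All levels involved have size $\Theta(n_t)$. Explore the descendants of two distinct nodes, stopping if more than $n_t^{1/10}$ nodes are found.

At each step, the number of children is binomial and within $O(n_t^{-1/3})$ of Poisson$(\alpha)$ in total variation. At the last level, the numbers of marked and unmarked children are equally close to independent Poisson variables with means $\alpha\nu_t$ and $\alpha(1-\nu_t)$. The probability of ever finding a node twice is $O(n_t^{-4/5})$.

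Two independent copies of $\mathcal T(j,\nu_t)$ exceed the size limit with probability $O(n_t^{-1/10})$. So the exploration can be coupled to them with error $O(n_t^{-1/10})$. The fraction in question therefore has mean square error $O(n_t^{-1/10})$. Apply Markov's inequality and (2). ∎

## 3. Anchors

### Constants

Choose the following in order. First set
$$\zeta=\frac{\theta^{2K}}{100},\quad \eta=\frac{\zeta}{24},\quad \Gamma=\frac{\alpha\lambda}{\lambda-1},\quad D=\Big\lceil\frac{32\Gamma}{\eta}\Big\rceil,\quad \rho=\frac14\,\mathbb P(\mathrm{Poisson}(\alpha)=D).$$
Let $(X_j)$ be the generation sizes of a Poisson$(\alpha)$ Galton–Watson process. Almost surely $X_j$ tends to $0$ or $\infty$. So we can choose an integer $L\ge K$ with
$$\rho\lambda^L\ge1,\qquad g^L\ge3,\qquad \alpha\,\mathbb E\big[(1-\rho)^{X_j};X_j>0\big]\le\varepsilon/2\quad\text{for all } j\ge L-1. \tag{4}$$
Set $\Delta=4D\alpha^L$, $M=3L$ and $\delta=\zeta\theta^{4M}/20$. Choose an integer $R\ge M+K$ with $28\cdot2^{1-R}\le\delta/4$. Finally, take $q$ sufficiently large and $C=3\delta^{-2}$.

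The algorithm first reduces the alphabet to $\{1,\dots,q\}$. For finite $Q$, it groups the symbols into $q$ nearly equal classes. For $Q=\infty$, it gives each distinct symbol an independent uniform label. We may thus assume that fresh symbols are i.i.d. with a law $\pi$ satisfying $\pi(s)\le2/q$.

### Definitions

A node counts as its own ancestor. For $S\subseteq V_t$, let $h(S)$ be the least $j$ such that $S$ has a common ancestor in $V_{t+j}$, or $\infty$ if there is none. Let $\mathrm{Anc}_j(S)$ be the union of the upward paths of length at most $j$ from $S$. By Lemma 1(a),
$$\text{if } |S|\le4,\text{ every component of } \mathrm{Anc}_R(S)\text{ has rank at most one.} \tag{5}$$
A node is *typical* if it lies in no connected subgraph of positive rank with at most $2^{R+2}$ edges. By Lemma 1(b), all but $\sqrt{n_t}$ nodes of $V_t$ are typical.

Define sets of *anchors* $A_t\subseteq V_t$ for $t=0,L,2L,\dots$ as follows. Put $A_0=V_0$. For $p\in V_{t+L}$, let $W(p)$ be the set of its descendants in $A_t$. Then $p\in A_{t+L}$ if and only if
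$$1\le|W(p)|\le\Delta\qquad\text{and}\qquad \sum_{\substack{(u,v)\in W(p)^2\\ h(u,v)<L}}\theta^{\,h(u,v)-L}\le\eta|W(p)|^2. \tag{6}$$
The sum includes $u=v$, for which $h=0$. Note that $A_t$ is determined by $G_{\le t}$.

**Lemma 3.** Whp, $|A_t|\ge\rho n_t$ for every multiple $t\le T$ of $L$.

*Proof.* We first show that for $\nu\ge\rho$, the root of $\mathcal T(L,\nu)$ satisfies (6) with probability at least $2\rho$. Here $W$ is the set of marks.

Condition on the root having exactly $D$ children. Let $Z_i$ be the number of marks in the subtree of child $i$, and let $Y_i$ be that subtree's contribution to the sum in (6). Then $z:=\mathbb EZ_i=\nu\alpha^{L-1}$ and $Z_i^2\le Y_i$.

For $1\le d<L$, the expected number of ordered pairs of marks in this subtree that meet at depth $d$ from the root is $\alpha^{d-1}(\nu\alpha^{L-d})^2=z^2\alpha^{1-d}$. Therefore
$$\mathbb EY_i\le z^2\alpha\sum_{d\ge1}\lambda^{-d}+\theta^{-L}z= z^2\Big(\frac{\alpha}{\lambda-1}+\frac{\alpha}{\nu\lambda^L}\Big)\le\Gamma z^2 .$$
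The inequalities of Chebyshev and Markov give
$$\mathbb P\Big(|W|<\frac{Dz}2\Big)\le\frac{4\Gamma}D\le\frac18,\qquad \mathbb P\Big(\sum_iY_i>\frac{\eta D^2z^2}4\Big)\le\frac{4\Gamma}{\eta D}\le\frac18,\qquad \mathbb P(|W|>\Delta)\le\frac14.$$
So (6) has conditional probability at least $1/2$, and unconditional probability at least $2\rho$.

Suppose $p$ is typical and its descendant graph of depth $L$ is a tree. For $u,v\in W(p)$, the value of $h(u,v)$ in that tree equals its value in $G$, because $\mathrm{Anc}_L(\{u,v\})$ has no cycle. Lemma 2 with $\xi=\rho/2$ now shows that whp, for all $t$,
$$|A_t|\ge\rho n_t\ \Longrightarrow\ |A_{t+L}|\ge\tfrac32\rho n_{t+L}-\sqrt{n_{t+L}}\ge\rho n_{t+L}.$$
Induct from $A_0=V_0$. ∎

A *tripod* of $p\in V_{t+L}$ is a set of three nodes of $W(p)$ with $h=L$ for each pair. Downward paths from $p$ to these three nodes share only $p$. As with the joint lowest common ancestors of [1],
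$$\begin{gathered}\text{every common ancestor of a tripod of } p\text{, at most } R\\ \text{levels above the tripod, is an ancestor of } p.\end{gathered} \tag{7}$$
Otherwise the tripod would remain connected in its graph $\mathrm{Anc}_R$ after deleting $p$. The node $p$ has three edges to that component, contradicting (5).

## 4. The symbols of anchors

This section concerns a single block. Let $\sigma(p)$ be the set of symbols carried by the members of a node $p$. For anchors, define
$$\hat\sigma(p)=\sigma(p)\quad(p\in A_0),\qquad \hat\sigma(p)=\bigcup_{\text{tripods }\{u,v,w\}\text{ of }p}\hat\sigma(u)\cap\hat\sigma(v)\cap\hat\sigma(w)\quad(p\notin A_0). \tag{8}$$
These sets are defined using the true pedigree. Section 6 shows that the algorithm computes exactly these sets, so reusing the same blocks at every level causes no difficulty.

### 4.1 True symbols are found

An individual $y$ is a *copy* of $x$ if a chain of copying events leads from $y$ up to $x$. Call every extant individual *certified*. A member $x$ of a higher anchor $p$ is certified if each node of some tripod of $p$ contains a certified copy of $x$.

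If $x$ is certified, its symbol belongs to $\hat\sigma(p)$. Given $G$, certification depends only on the selectors and mutations strictly below the level of $x$.

**Lemma 4.** For every $G$ and every member $x$ of an anchor, $\mathbb P(x\text{ is certified}\mid G)\ge1-\zeta$.

*Proof.* Fix $G$. The certification of $x$ is forced by the variables of its copies. Distinct individuals at the same level have disjoint sets of copies. By Reimer's inequality, their certification events have nonpositive covariance, however much their descendants overlap.

We induct on the level. Let $x$ belong to an anchor $p\notin A_0$. For each $u\in W(p)$, fix a downward path from $p$ to $u$. Let $I_u$ indicate that

- the first individual on the path copies $x$;
- each later individual copies the preceding one; and
- the last individual, a member of $u$, is certified.

Put
$$a=\theta^L|W(p)|,\qquad Z=\sum_uI_u,\qquad Y=\sum_{(u,v):\,h(u,v)<L}I_uI_v .$$
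By induction, $\mathbb EZ\ge(1-\zeta)a\ge3a/4$.

The paths to $u$ and $v$ together contain at least $L+h(u,v)$ edges. So $\mathbb EI_uI_v\le\theta^{L+h(u,v)}$, and (6) gives $\mathbb EY\le\eta a^2$. If $h(u,v)=L$, the paths are edge-disjoint, so $\mathrm{Cov}(I_u,I_v)\le0$ by the first paragraph. Hence $\mathrm{Var}\,Z\le\eta a^2$.

Suppose $x$ is not certified. Then the graph on $\{u:I_u=1\}$ joining pairs with $h=L$ has no triangle. By Mantel's theorem it has at most $Z^2/4$ edges, so $Y\ge Z^2/2$. Thus $Z<a/2$ or $Y\ge a^2/8$. These events have total probability at most $16\eta+8\eta=\zeta$. ∎

In particular, every anchor outside $A_0$ has a tripod.

### 4.2 False symbols are rare

**Proposition 5.** If $q$ is sufficiently large, then whp $G$ satisfies
$$\mathbb P\big(\hat\sigma(p)\not\subseteq\sigma(p)\mid G\big)\le\delta\qquad\text{for every anchor }p.$$

*Proof.* Put $\gamma=4/q$. We associate a witness to each false symbol. Large witnesses are excluded by averaging over $G$, and small ones are treated with $G$ fixed.

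**Step 1: symbol frequencies.** Let $f_t(s)$ be the fraction of individuals at level $t$ carrying $s$. Given everything above level $t$, these individuals carry $s$ independently, each with probability $(1-\mu)f_{t+1}(s)+\mu\pi(s)$. For founders the probability is $\pi(s)$.

The frequency deviates from this value by more than $n_t^{-1/3}$ with probability at most $n_t^{-1/3}$. By (2), both the deviations and the failure probabilities sum to $o(1)$. So whp
$$f_t(s)\le3/q\qquad\text{for all }t,s. \tag{9}$$

Let $\mathcal F_t$ be generated by $G$ and the symbols carried at level $t+k_t$. If $t+k_t>T$, let it be generated by $G$ alone. Let $\mathcal H_t\in\mathcal F_t$ be the event that
$$\mathbb P(x\text{ carries }s\mid\mathcal F_t)\le\gamma\quad\text{for all } s \text{ and all individuals } x \text{ at levels at most } t. \tag{10}$$
We claim that whp all the events $\mathcal H_t$ hold. If $t+k_t>T$, the probability in (10) is $\pi(s)$. Otherwise it suffices to treat $x$ at level $t$, since the probabilities at lower levels are convex combinations of these and $\pi(s)$.

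For such $x$, the probability is a convex combination of $\pi(s)$ and $\sum_yw_y\xi_y$. Here $y$ ranges over the individuals at level $t+k_t-1$. The weight $w_y$ is the fraction of ancestral lines of $x$ ending at $y$, and $\xi_y$ is the fraction of the two parents of $y$ that carry $s$.

Condition on $G_{\le t+k_t-1}$ and on the symbols at level $t+k_t$. The $\xi_y$ are then independent, with mean $f_{t+k_t}(s)$. By (3) and (9), we may assume that $w_y\le2^{2-k_t}$ and that this mean is at most $3/q$. Hoeffding's inequality gives
$$\mathbb P\Big(\sum_yw_y\xi_y>\gamma\Big)\le\exp\big(-2^{k_t-1}/q^2\big).$$
Since $2^{k_t}$ grows as a power of $n_t$, the sum over $x,s,t$ is $o(1)$. This proves the claim.

**Step 2: witnesses.** As a function of $G$, fix a downward path from each anchor $p\notin A_0$ to each node of $W(p)$. Suppose $p\in A_t$ and $s\in\hat\sigma(p)\setminus\sigma(p)$. We grow a graph $H$, starting with the single *active* node $p$.

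Process the active nodes in order of creation. For each, choose a tripod whose three nodes have $s$ in $\hat\sigma$. Follow the three fixed paths in turn, adding their edges and nodes to $H$. Stop each path at the first of these events:

- it reaches a node already in $H$ (a *merge*);
- it reaches a new node that carries $s$ (a *leaf*);
- it ends at a new node that does not carry $s$, which becomes active.

Call the portion traversed a *leg*. An active node $u$ has $s\in\hat\sigma(u)\setminus\sigma(u)$, so it is not extant and can be processed. Every edge added is new.

Suppose there are $i$ active nodes in total and $r$ merges. There are $3i$ legs, and $i-1$ of them create active nodes. Hence:

- $H$ is connected, has rank $r$, and has at most $3Li$ edges;
- $H$ has $2i+1-r$ leaves, and at least $2i+1-2r$ of them have degree one;
- no upper endpoint of an edge of $H$ carries $s$.

Call the witness *large* if $3Li>k_t$, and *small* otherwise.

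**Step 3: large witnesses.** Fix $p\in V_t$, $s$ and $i$. We take a union bound over all labelled candidates for $H$, ignoring the requirement that certain nodes be anchors. There are at most $(3L)^{3i}$ choices for the lengths and ending types of the legs.

An edge from level $\tau+1$ down to level $\tau$ is specified by an individual at level $\tau$. There are at most $m_\tau\le2\alpha n_{\tau+1}$ choices. For the final edge of a merging leg, the individual must belong to a node already in $H$. The number of nodes of $H$ at level $\tau<t$ is at most
$$3^{\lceil(t-\tau)/L\rceil}\le3g^{\,t-\tau-1}\le3n_{\tau+1}/n_t,$$
by (4) and (1). So that edge has at most $6n_{\tau+1}/n_t$ choices.

To bound the probability that a candidate occurs and (9) holds, reveal parents and symbols one level at a time, from the top. Each prescribed edge has conditional probability $1/n_{\tau+1}$.

Consider a leaf of degree one, entered by the individual $x$. The prescribed parent couple of $x$ does not carry $s$. So either $x$ mutates to $s$, or the other member of the leaf carries $s$. That member, if there is one, is not an edge of $H$. Each such leaf therefore contributes a further factor of at most $2\gamma$. These factors multiply, because the individuals of a level are conditionally independent.

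For large $N$ we have $6/n_t\le(2\gamma)^2\le1$. Thus the probability that (9) holds and some witness with $i$ active nodes occurs is at most
$$(3L)^{3i}(2\alpha)^{3Li}\max_r\Big[(6/n_t)^r(2\gamma)^{\max(0,\,2i+1-2r)}\Big]\le(C_2/q^2)^i,$$
where $C_2=64(3L)^3(2\alpha)^{3L}$.

A large witness has $i\ge c_0\log n_t/(60L)$. For $q$ sufficiently large, the sum over these $i$ is $O(n_t^{-2})$. Summing over $p,s,t$ shows that whp there is no large witness.

Let $\mathcal B$ be the event that a large witness exists or some $\mathcal H_t$ fails. We have shown $\mathbb P(\mathcal B)=o(1)$. By Markov's inequality, whp $G$ satisfies
$$\mathbb P(\mathcal B\mid G)\le\delta/2. \tag{11}$$

**Step 4: small witnesses.** Fix $G$ satisfying Lemma 1(a), and an anchor $p\in A_t$. Condition on $\mathcal F_t$, and suppose $\mathcal H_t$ holds. The selectors, mutation indicators and fresh symbols below level $t+k_t$ form a finite product space, with one coordinate per individual.

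Suppose a small witness $H$ for $s$ occurs. Lemma 1(a) gives $r\le1$. In each leaf, choose an individual carrying $s$. Trace its *lineage* upward through copying events, stopping at a founder, at a mutation, or at level $t+k_t-1$. The coordinates of this lineage force the leaf to carry $s$. Lineages that share an individual coincide from there on, so sharing is an equivalence relation on the leaves.

We claim there are at least $2i$ classes. If not, there are $2-r$ distinct pairs of equivalent leaves. The lineages of each pair give a path of at most $4k_t$ edges between its two leaves. The upper endpoint of each of these edges carries $s$, so none of them is an edge of $H$.

Close each such path by a path in $H$. This gives $2-r$ elements of the cycle space over $\mathbb F_2$ whose parts outside $H$ are nonempty and distinct. The union of $H$ and these paths therefore has rank at least $r+(2-r)=2$. It contains $p$ and has at most $9k_t\le\ell_t$ edges, contradicting Lemma 1(a). This proves the claim.

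Consequently, for some $2i$ of the leaves, the events "this leaf carries $s$" occur disjointly. By (10) and Reimer's inequality, a given small candidate occurs with conditional probability at most $(2i+1)(2\gamma)^{2i}$.

With $G$ fixed, each active node has at most $\Delta^3$ ordered tripods. So there are at most $(3L\Delta)^{3i}$ candidates with $i$ active nodes. The conditional probability of any small witness at $p$ is thus at most
$$q\sum_{i\ge1}(3L\Delta)^{3i}(2i+1)(8/q)^{2i}=O(1/q).$$
This is at most $\delta/2$ for large $q$. Combining it with (11) proves the proposition. ∎

## 5. Testing relationships between anchors

Let $S\subseteq A_t$ with $2\le|S|\le4$. Let $\hat\kappa(S)$ be the fraction of blocks in which $\bigcap_{u\in S}\hat\sigma(u)\ne\varnothing$. In one block, let $E_S$ be the event that some individual at most $R$ levels above $S$ has a copy in every node of $S$. Put $\kappa(S)=\mathbb P(E_S\mid G)$.

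**Lemma 6.** Whp, for all such $t$ and $S$,
$$(1-4\zeta)\kappa(S)-\delta\le\hat\kappa(S)\le\kappa(S)+6\delta. \tag{12}$$

*Proof.* Fix $G$ satisfying Lemma 1 and Proposition 5.

The event $E_S$ depends only on variables at levels at least $t$. Condition on these and, on $E_S$, choose the relevant copy in each node of $S$. By Lemma 4, all are certified with probability at least $1-4\zeta$. Hence $\mathbb E\hat\kappa(S)\ge(1-4\zeta)\kappa(S)$.

Conversely, suppose the estimated sets intersect but $E_S$ fails. One possibility is that a node of $S$ has a false symbol, which has probability at most $4\delta$. Otherwise two individuals in nodes of $S$ carry the same symbol without being copies of a common individual within $R$ levels. There are at most $28$ pairs of individuals to consider.

For a given pair, the probability of agreeing without any common source is at most $2/q$. If the lowest common source is $j$ levels up, the two lines obtained by following selectors first meet there. These lines move independently until they meet. So this event has probability at most the largest probability that one line is at a specified individual after $j$ steps.

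Applying (3) to the last $\min(j,k_{t+j})$ steps bounds that probability by $2^{1-\min(j,k_{t+j})}$. By (2), the sum over $j>R$ is at most $2^{1-R}+o(1)$. Our choices of $R$ and $q$ now give $\mathbb E\hat\kappa(S)\le\kappa(S)+5\delta$.

Given $G$, the inheritance variables in successive blocks form a product of independent reversible stationary chains. The product has second largest eigenvalue $1-2\chi$, whatever the number of individuals. By the León–Perron inequality, $\hat\kappa(S)$ differs from its mean by more than $\delta$ with probability at most $2e^{-2\chi B\delta^2}\le2n^{-6}$. There are $O(n^4)$ sets $S$ in total. ∎

From now on assume (5) and (12).

A *connection of height $j$* between distinct $u,v\in V_t$ is a pair of edge-disjoint upward paths of length $j$, from $u$ and from $v$, that end at the same node. That node is its *apex*. The connection is *open* if the two top individuals copy the same member of the apex, and every other individual copies the next one up its path. This has probability
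$$w_j=2\theta^{2j}.$$
The event $E_{\{u,v\}}$ occurs exactly when some connection of height at most $R$ is open. The least height of a connection is $h(u,v)$, and a connection of that height is a simple path.

There are at most three connections of height at most $R$. Indeed, each is a $u$–$v$ trail in a connected graph of rank at most one. Such a graph has at most two edge sets with odd degree exactly at $u$ and $v$. One is a path. The other, if it supports a trail, is a path or a path with the cycle attached at one vertex, so it supports at most two trails. Therefore, with $h=h(u,v)$,
$$w_h\le\kappa(u,v)\le3w_h\quad\text{if }h\le R,\qquad \kappa(u,v)=0\quad\text{if } h>R. \tag{13}$$

**Lemma 7.** Let $1\le j\le M$.

(a) For distinct $u,v\in A_t$, we have $h(u,v)\le j$ if and only if $\hat\kappa(u,v)\ge0.85\,w_j$.

(b) For $S\subseteq A_t$ of size $3$ or $4$, we have $h(S)\le j$ if and only if every pair in $S$ has $h\le j$ and $\hat\kappa(S)\ge\theta^{4M}/2$.

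*Proof.* (a) Use (12) and (13). If $h\le j$, then $\hat\kappa\ge0.9w_j$. If $h>j$, then $\hat\kappa\le3\theta^2w_j+6\delta\le0.8w_j$.

(b) If $h(S)\le j$, a tree of downward paths with at most $4M$ edges joins a common ancestor to $S$. So $\kappa(S)\ge\theta^{4M}$, and the test passes.

Conversely, suppose all pairs have $h\le j$ but $h(S)>j$. The graphs $\mathrm{Anc}_j(\{u\})$, for $u\in S$, intersect pairwise but have no common node. Pairwise intersecting subtrees of a tree have a common node. So the connected graph $\mathrm{Anc}_j(S)$ has a cycle.

Suppose $h(S)\le R$. A lowest common ancestor has at least two edges into $\mathrm{Anc}_{h(S)-1}(S)$, since otherwise one of its children would be a common ancestor. This creates a second independent cycle, contradicting (5). Hence $h(S)>R$, so $\kappa(S)=0$ and $\hat\kappa(S)\le6\delta<\theta^{4M}/2$. ∎

Call a pair of distinct nodes $u,v\in A_t$ *accepted* if $h=h(u,v)\le M$ and $\hat\kappa(u,v)\le(1+25\zeta)w_h$.

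**Lemma 8.** A pair with $h\le M$ is accepted if $\mathrm{Anc}_R(\{u,v\})$ is a tree. Every accepted pair has exactly one connection of height at most $h+K$. If $c$ is its apex, then:

(a) a node at level at most $t+h+K$ is an ancestor of $c$ if and only if it is an ancestor of both $u$ and $v$;

(b) a node $z\in A_t$ descends from $c$ if and only if $h(\{u,v,z\})\le h$;

(c) $c$ has no double edge to a parent.

*Proof.* In the tree case $\kappa=w_h$, so the pair is accepted by (12).

Let $\mathcal C$ be a connection of height $h$, and suppose $\mathcal C'$ is another of height at most $h+K$. If $\mathcal C$ has an edge outside $\mathcal C'$, then $\mathbb P(\mathcal C\text{ open}\mid\mathcal C'\text{ open})\le1/2$. Otherwise $\mathcal C'$ extends $\mathcal C$ through the two different members of its apex, and they cannot both be open. In either case,
$$\kappa(u,v)\ge w_h+\tfrac12w_{h+K}=(1+50\zeta)w_h .$$
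Since $\zeta\le1/400$ and $\delta\le\zeta w_h$, (12) gives $\hat\kappa>(1+25\zeta)w_h$. So the pair is not accepted. This proves uniqueness.

For (a), take downward paths from a common ancestor to $u$ and $v$. Their lowest common node is the apex of a connection of height at most $h+K$, so it is $c$. The converse is immediate, and (b) follows from (a). A double edge above $c$ would give a connection of height $h+1$, which proves (c). ∎

## 6. The algorithm and the proof of Theorem 1

### Stage 1: find the anchors

The algorithm starts with $A_0$ and its symbols. Suppose it has a list in bijection with $A_t$, together with the sets $\hat\sigma$ in every block. By Lemma 7, it can decide whether $h(S)\le j$ for all $S\subseteq A_t$ with $|S|\le4$ and all $j\le M$.

It lists the triples $S$ with $h(S)=L$ whose pairs all have $h=L$. By (7), each is a tripod of a unique node $p\in V_{t+L}$, and
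$$W(p)=\{z\in A_t:h(S\cup\{z\})\le L\}.$$
Another such triple represents the same node exactly when it lies in $W(p)$.

The algorithm removes duplicates, checks (6), and computes (8). Every anchor outside $A_0$ has a tripod, so this produces exactly $A_{t+L}$ and its sets $\hat\sigma$. It stops when no new anchor is found. By induction, all anchors are found correctly.

### Stage 2: select couples

For $\tau\ge1$, put
$$b(\tau)=L\max\big(0,\lfloor\tau/L\rfloor-1\big).$$
Then $\tau-b(\tau)<2L$. Also $\tau-b(\tau)\ge L$ unless $b(\tau)=0$.

Let $p\in V_\tau$ and $b=b(\tau)$. Call $p$ *selected* if it is the apex of an accepted pair in $A_b$ and, when $b>0$, also of an accepted pair in $A_{b-L}$. Let $U$ consist of $V_0$ and the selected couples.

The algorithm can list the selected couples without repetition. For each accepted pair, Lemma 8(b) gives all descendants of its apex in that layer of anchors. By Lemma 8(a), this shows whether two accepted pairs in the same layer have the same apex.

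It remains to compare the apex $p$ of an accepted pair $\{u,v\}\subseteq A_b$ with the apex $p'$ of an accepted pair in $A_{b-L}$, where both apexes lie at level $\tau$. By Lemma 8(a), $p=p'$ exactly when $u$ and $v$ both descend from $p'$. By (7), this holds exactly when a tripod of $u$ and a tripod of $v$ descend from $p'$. The algorithm knows whether they do.

### Stage 3: determine ancestry

Let $p\in V_\tau$ and $c\in V_{\tau'}$ be selected, with $0<\tau-\tau'\le K$. Since $K\le L$, we have $b(\tau')\in\{b(\tau),b(\tau)-L\}$. So the algorithm knows the descendants of $p$ in $A_{b(\tau')}$. By Lemma 8(a), $p$ is an ancestor of $c$ exactly when these descendants include the pair representing $c$.

If instead $c$ is extant and $\tau\le K$, then $b(\tau)=0$ and the answer is already known. This proves part 3 of the theorem.

The relations between consecutive levels give the edges of $G[U]$. These edges are simple by Lemma 8(c). This proves part 1.

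### Counting the selected couples

Fix $\tau\ge1$ and let $b=b(\tau)$. Suppose that $p\in V_\tau$ is typical, that its descendant graph down to level $b$ is a tree, and that two of its child subtrees contain nodes $u,v\in A_b$. We show that $p$ is selected.

The graph $\mathrm{Anc}_R(\{u,v\})$ is connected, contains $p$, and has at most $2^{R+2}$ edges. So it is a tree, and $\{u,v\}$ is accepted with apex $p$.

If $b>0$, extend the two paths from $p$ to nodes $u'\in W(u)$ and $v'\in W(v)$. The paths cannot meet again, because $p$ is typical. Their length is less than $M$. The same argument shows that $\{u',v'\}$ is accepted with apex $p$. So $p$ is selected.

Now apply Lemma 2 with marks $A_b$ and depth $j=\tau-b<2L$. All but $o(n_\tau)$ nodes of $V_\tau$ are typical and have a descendant tree to this depth. Call such a node *unlucky* if some child subtree reaches level $b$ but contains no node of $A_b$.

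If $b=0$, no node is unlucky. If $b>0$, then $j\ge L$. Lemmas 2 and 3 and (4) bound the unlucky fraction by
$$\alpha\,\mathbb E\big[(1-\rho)^{X_{j-1}};X_{j-1}>0\big]+o(1)\le\varepsilon/2+o(1).$$

So, apart from $(\varepsilon/2+o(1))n_\tau$ exceptions, every node with two child subtrees reaching level $b$ is selected. Branching couples have this property. In the Galton–Watson tree, each child subtree reaches the bottom with probability at least the survival probability $\omega$. Hence the fraction of nodes with this property is at least
$$\mathbb P(\mathrm{Poisson}(\alpha\omega)\ge2)-o(1)=\beta(\alpha)-o(1).$$
These estimates hold whp for all $\tau$ at once, since only finitely many values of $j$ occur. This proves part 2.

### Running time

Reducing the alphabet and computing all pair statistics takes time $O(B\sum_tn_t^2)=O(n^2B)$.

Each node has a binomial number of children with mean at most $2\alpha$, so whp none has more than $\log n$. Each anchor then has only $(\log n)^{O(1)}$ partners with $h\le M$. All remaining computations can be restricted to such partners, and take time $Bn(\log n)^{O(1)}$. This completes the proof of Theorem 1. ∎

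## 7. Lower bounds

We first check that the algorithm finds siblings at every level. Each output node is specified by iterated lowest common ancestors of extant individuals. So its position in $V_\tau$ can be read from $G_{\le\tau}$.

Mark the branching nodes of $V_\tau$, or all nodes if $\tau=0$. Their density is whp at least $0.4$. By Lemma 2 with $j=1$, at least $0.15\,n_{\tau+1}$ couples have two marked children. The nodes omitted from $U$ spoil at most $\varepsilon(n_{\tau+1}+2n_\tau)$ of these configurations. Each node has at most two parents, so for small $\varepsilon$ the output contains $\Omega(n_\tau)$ disjoint sibling pairs.

**Proof of Theorem 2(1).** We work in the original model, without conditioning on (1). Call an individual at level $\tau$ *visible* if it is extant or has an extant copy in some block.

In one block, a coupled individual has on average $\lambda$ children that copy it. So the number $X$ of visible individuals satisfies $\mathbb E[X\mid n_\tau]\le2n_\tau B\lambda^\tau$. Hence
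$$\mathbb P(X>an_\tau)\le2B\lambda^\tau/a .$$

Reveal the generation sizes, all inheritance variables, and the whole pedigree except the parent choices of the invisible individuals at level $\tau$. Visibility does not depend on the parent choices at level $\tau$. The revealed information determines the data and $G_{\le\tau}$, while the hidden choices remain independent and uniform.

If $X\le an_\tau$, any list of more than $an_\tau$ disjoint pairs includes a pair with no visible member. The first such pair has a common parent with conditional probability at most $\min(1,4/n_{\tau+1})$. ∎

**Proof of Theorem 2(2).** Partition the extant individuals according to their sequences. There are at most $Q^B\le n^{1-c}$ classes. So at most $n^{1-c/2}$ individuals lie in classes of size less than $n^{c/2}$.

Whp $n_0=(1+o(1))n$. A list of more than $an_0$ disjoint pairs then includes a pair $(x,y)$ with $y$ in a class of size at least $n^{c/2}$. Take the first such pair.

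Given the data, the law of the pedigree is invariant under exchanging the label $y$ with any label other than $x$ in its class. So the conditional probability that $x$ has at most $\log n$ siblings and $y$ is one of them is at most $\log n/(n^{c/2}-1)$. Whp no couple has more than $\log n$ children, and the result follows. ∎
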